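\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sweep}{\textsc{Sweep}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\dmax}{d_{\max}}

\title{Tight Bounds for $k$-Center Clustering over Sliding Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choosing $k$ centers that lie close to every data point is a basic primitive in data summarization. We study this problem in general metric spaces over a sliding window, where only the last $N$ points of a stream count. Since 2016, the best approximation ratio achievable with memory independent of $N$ has been known to lie between $4$ and $6$. We show that it is $4$. Our algorithm is deterministic and maintains a $(4+\eps)$-approximation with $O(\frac{k^2\log\Delta}{\eps})$ stored points, where $\Delta$ is the aspect ratio. For ratios strictly between $2$ and $4$ we prove that $\Omega(\sqrt N)$ points are necessary and that $O(k\sqrt N\log\Delta)$ suffice. In the more general expiration setting, where every point has its own deadline, we improve the ratio from $O(k)$ to $6+\eps$ with the same memory, and we obtain the optimal $4+\eps$ for every fixed $k$.
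\end{abstract}

\section{Introduction}

The $k$-center problem is one of the standard formulations of clustering. Given a set of points in a metric space, the task is to select at most $k$ of them as centers, so that the largest distance from a point to its nearest center is as small as possible. Offline, a $2$-approximation can be computed efficiently and any better ratio is NP-hard \citep{HsuN79,Gonzalez85,HochbaumS85}. On an insertion-only stream, $2+\eps$ is achievable with memory that does not depend on the length of the stream \citep{McCutchenK08,Guha09}.

In many applications old data must be disregarded, because it is stale or because it may only be retained for a limited time. A service that summarizes recent locations, for example, should neither cover nor report a location from last year. In this work we determine how much such expirations cost for $k$-center.

\subsection{The Sliding Window Approach}

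In the model of \citet{DatarGIM02}, points arrive one at a time and only the $N$ most recent ones are active. At every step the algorithm must report at most $k$ active points that approximately solve $k$-center on the active points. It is judged by its approximation ratio and by its memory, that is, the number of points it holds.

A factor $2$ is lost even if nothing expires. Take $N-k-2$ points, and let $x$ be a random one of them. Next comes a point at distance $1$ from all of these, and then come $k+1$ points at distance $1$ from $x$. All other distances are $2$. For $k\ge2$ the optimum is $1$, and every solution of cost below $2$ contains $x$. Hence a ratio below $2$ requires memory $\Omega(N-k)$.

For general metrics, the best known bounds are due to \citet{CohenAddadSS16}. They give a $(6+\eps)$-approximation with memory $O(\frac{k\log\Delta}{\eps})$, where $\Delta$ is the ratio of the largest to the smallest nonzero distance. For $k=2$ they give a $(4+\eps)$-approximation and show that any ratio below $4$ needs memory $\Omega(N^{1/3})$. To our knowledge, the gap between $4$ and $6$ has remained open for general $k$.

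\citet{BlankCHKMNPS25} introduced the more general \emph{expiration} model, in which each point announces its own deadline on arrival. There the gap is wider: their algorithm has memory $O(\frac{k^2\log\Delta}{\eps})$ and ratio $O(k)$.

\subsection{Our Results}

We close the gap for sliding windows. Our main result (Theorem~\ref{thm:window}) is a deterministic $(4+\eps)$-approximation for every $k$, with memory $O(\frac{k^2\log\Delta}{\eps})$. It never holds an expired point. Its memory is a factor $k$ larger than that of the $(6+\eps)$-approximation.

We also strengthen the lower bound from $N^{1/3}$ to $\sqrt N$, for randomized algorithms and every $k\ge2$ (Theorem~\ref{thm:lower}), and we show that this exponent is right (Theorem~\ref{thm:sqrt}). For fixed $k\ge 2$, and up to a factor $\log\Delta$, the memory needed for a fixed ratio $\alpha$ is therefore
\[
\Theta(N)\quad\text{if }\alpha<2,\qquad\quad
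\Theta(\sqrt N)\quad\text{if }2<\alpha<4,\qquad\quad
\Theta(1)\quad\text{if }\alpha>4 .
\]

In the expiration setting we give a $(6+\eps)$-approximation with memory $O(\frac{k^2\log\Delta}{\eps})$ (Theorem~\ref{thm:six}). We also give a $(4+\eps)$-approximation with memory $k^{O(k)}\cdot\frac{\log\Delta}{\eps}$ (Theorem~\ref{thm:four}). So for every fixed $k$, arbitrary deadlines admit the same optimal ratio as sliding windows.

To see the difficulty, suppose the optimum is $r$. The algorithm of \citet{CohenAddadSS16} pays $2r$ three times. A discarded point is charged to a nearby stored point. That point may expire, so it is replaced by a younger neighbor. The neighbors may be too many, so they are clustered once more. To avoid the last step we need replacements that are already far from each other, since this is what bounds their number by $k$.

Our way of obtaining them loosely resembles the pool rule that \citet{DuttingFLNZ22} use for deletion robust submodular maximization over matroids. Their algorithms collect similar candidates in one pool per threshold. A small pool is stored in full. A pool much larger than the number of deletions consists mostly of members that the deletions cannot hurt, so the algorithm can commit to a random member and go on.

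We use entire runs of the greedy algorithm as pool members, each started at a different time. The number of deletions is unbounded in our setting, and $k$ takes over its role. We sweep the pool from the youngest run to the oldest and build a single set of mutually distant points. This set can grow only $k$ times, so all but $O(k)$ of the runs contribute nothing. Such a run is not hurt by expiration: each of its points has a neighbor in a set of mutually distant points that outlive the start of the run. Whenever the pool is large we commit to that set and discard the runs that it makes redundant. Redundancy can be tested, so unlike in the submodular setting no sampling is needed.

\subsection{Related Work}

Streaming $k$-center goes back to \citet{CharikarCFM04}. In sliding windows, ratios below $4$ are possible when the metric has bounded doubling dimension, with memory exponential in that dimension \citep{PellizzoniPP20,deBergMZ21}. Fully dynamic algorithms achieve $2+\eps$ under arbitrary deletions against an oblivious adversary \citep{ChanGS18,BateniEFHJMW23}. They optimize update time and store all active points, so they address a different question.

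Keeping runs of an insertion-only algorithm with different start times, and thinning them out, is the smooth histogram method of \citet{BravermanO07}. \citet{KrauthgamerR22} extend it to subadditive objectives. These methods discard a run when its neighbors have similar \emph{values}. We instead compare the points that the runs have selected, and we answer with a new set assembled from several runs. \citet{AlexandruK24} also let runs interact, by forwarding structure from one run to the next for interval selection.

The pool rule appears for cardinality constraints in \citet{KazemiZK18}, on which \citet{DuttingFLNZ22} build. Two of our secondary results borrow known ideas. Theorem~\ref{thm:six} uses the attractors and representatives of \citet{CohenAddadSS16}, and splitting an expiration stream into several parts is also the strategy of \citet{BlankCHKMNPS25}. Theorem~\ref{thm:sqrt} is an application of the block decomposition that \citet{EpastoLVZ17} use for submodular maximization and \citet{AlexandruDKN23} use for weighted matching.

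\section{Preliminaries}\label{sec:prelim}

The input is a stream $p_1,p_2,\dots$ of points in a metric space with distance $\dist$. Points with different indices count as different points, even if they are at distance $0$. As in prior work, we know bounds $\dmin$ and $\dmax$ on the nonzero distances, and $\Delta=\dmax/\dmin$. We assume $k\ge2$, $\Delta\ge2$ and $\eps\in(0,1]$. We write $X+x$ for $X\cup\{x\}$ and $P[s,t]$ for $\{p_s,\dots,p_t\}$.

In the sliding window setting, the active set at time $t$ is $P[w_t,t]$, where $w_t=\max\{1,t-N+1\}$. In the expiration setting, $p_t$ arrives with an integer deadline $\delta(p_t)\ge t$ and is active from time $t$ through time $\delta(p_t)$. Sliding windows are the case $\delta(p_t)=t+N-1$.

A \emph{solution} is a set $C$ of at most $k$ active points. Its cost is the maximum of $\dist(x,C)$ over active points $x$, and $\OPT$ is the smallest cost of a solution. Our upper bounds hold even if the optimum may place its centers anywhere in the metric space.

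An algorithm has \emph{memory} $M$ if it holds at most $M$ points after processing each arrival. It can evaluate distances among the points it holds and the arriving point. It cannot recover a point it has dropped, and it must report points that it holds. Our algorithms use $O(1)$ further words per stored point, while our lower bounds allow unlimited further information.

Fix a threshold $\tau\ge0$. Two points are \emph{close} if their distance is at most $\tau$. A set is \emph{separated} if it has at most $k+1$ points and no two of them are close. It is \emph{full} if it has exactly $k+1$ points. To \emph{offer} $x$ to a separated set $C$ means to add $x$ to $C$ if $C$ is not full and $x$ is close to no point of $C$, and to do nothing otherwise.

\begin{definition}
Let $\rho\ge1$. A \emph{$\rho$-certificate} for a set $X$ is a separated set $C\subseteq X$ such that $C$ is full or $\dist(x,C)\le\rho\tau$ for all $x\in X$.
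\end{definition}

Two properties follow directly from the definition. Let $C$ be a $\rho$-certificate for $X$.
\begin{itemize}
\item \emph{Extension:} offering $x$ to $C$ yields a $\rho$-certificate for $X+x$.
\item \emph{Restriction:} if $C\subseteq Y\subseteq X$, then $C$ is a $\rho$-certificate for $Y$.
\end{itemize}

All our algorithms have two phases. Phase I processes the stream and maintains a certificate for the active set. It runs independently for each threshold in
\[
T=\{0\}\cup\left\{\dmin(1+\eps)^i \mid 0\le i\le\lceil\log_{1+\eps}\Delta\rceil\right\},\qquad |T|=O\!\left(\frac{\log\Delta}{\eps}\right).
\]
Phase II answers a query by returning the certificate of the smallest threshold whose certificate is not full. By a standard argument (Lemma~\ref{lem:phase-two}), $\rho$-certificates give a $2\rho(1+\eps)$-approximation. The ratios stated in our theorems follow after scaling $\eps$ by a constant.

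\section{Sliding Window Algorithm}\label{sec:window}

In this section we show how to maintain a $2$-certificate for the window with $O(k^2)$ points. The algorithm keeps a \emph{pool} of records $(s_i,A_i,B_i)$ for $i=1,\dots,m$, with start times $s_1<\dots<s_m$. Records are renumbered whenever some are removed.

The set $A_i$ is a plain greedy run, which has been offered every point from time $s_i$ on. It is accurate, but it helps only if the window starts exactly at $s_i$. The set $B_i$ is a \emph{standby} solution for all windows that start after $s_{i-1}$ and no later than $s_i$. It consists of points that arrived at time $s_i$ or later, so it is active in each of these windows.

Every arrival creates a record. As long as the pool is small, we keep all records that have not expired. When it becomes large, we run \Sweep{} (Algorithm~\ref{alg:sweep}), which merges the runs from the youngest to the oldest into sets $L_m,L_{m-1},\dots,L_1$. A \emph{stretch} is a maximal interval $[u,v]$ of indices with $L_u=\dots=L_v$. A record is \emph{redundant} if it is neither the first nor the last of its stretch. We remove the redundant records of each stretch and let $L_v$ stand by for the resulting gap. The pseudocode is in Algorithm~\ref{alg:window}.

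\begin{algorithm}[t]
\caption{\Sweep$(A_1,\dots,A_m)$}\label{alg:sweep}
\begin{algorithmic}[1]
\STATE $L_m\gets A_m$
\FOR{$i=m-1,\dots,1$}
  \IF{$L_{i+1}$ is full}
    \STATE $L_i\gets L_{i+1}$
  \ELSIF{$A_i$ is full}
    \STATE $L_i\gets A_i$
  \ELSE
    \STATE Let $L_i$ be a copy of $L_{i+1}$, and offer each point of $A_i$ to $L_i$
  \ENDIF
\ENDFOR
\RETURN $L_1,\dots,L_m$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Sliding Window Algorithm Phase I}\label{alg:window}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Threshold $\tau$ and window length $N$; the pool is initially empty
\FOR{every arriving point $p_t$}
  \STATE\label{line:expire} Remove all records with $s_i<w_t$
  \STATE\label{line:offer} Offer $p_t$ to every $A_i$ and every $B_i$
  \STATE\label{line:append} Append the record $(t,\{p_t\},\{p_t\})$
  \IF{the pool has $m=4k+4$ records}
    \STATE $L_1,\dots,L_m\gets\Sweep(A_1,\dots,A_m)$
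    \FOR{every stretch $[u,v]$ with $v\ge u+2$, simultaneously}
      \STATE\label{line:merge} $B_v\gets L_v$, and remove the records $u+1,\dots,v-1$
    \ENDFOR
  \ENDIF
  \STATE The current certificate is $B_1$
\ENDFOR
\end{algorithmic}
\end{algorithm}

It is important that \Sweep{} reads only the runs $A_i$ and never the standby solutions. A gap may be enlarged arbitrarily often, but each time its standby solution is rebuilt from accurate runs, so errors do not accumulate. We now prove our main result, leaving the supporting lemmas to Appendix~\ref{app:window}.

\begin{theorem}\label{thm:window}
Sliding Window Algorithm (Algorithm~\ref{alg:window} and Phase II) is a deterministic $(4+\eps)$-approximation for $k$-center with memory $O(\frac{k^2\log\Delta}{\eps})$. It holds only active points, and it evaluates $O(\frac{k^2\log\Delta}{\eps})$ distances per arrival, amortized.
\end{theorem}

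\begin{proof}
We first bound the resources used for one threshold. During a sweep, the set $L_i$ either equals $L_{i+1}$ or is strictly larger, and its size lies between $1$ and $k+1$. Hence there are at most $k+1$ stretches, and (Lemma~\ref{lem:pool})
\begin{equation}\label{eq:pool}
\text{at most $2k+2$ records of the pool are not redundant.}
\end{equation}
The pool therefore never exceeds $4k+4$ records, each with at most $2(k+1)$ points. Line~\ref{line:offer} evaluates $O(k^2)$ distances. A sweep evaluates $O(k^3)$ distances, and by \eqref{eq:pool} consecutive sweeps are at least $2k+2$ arrivals apart. Multiplying by $|T|$ gives the stated bounds.

We turn to the approximation guarantee. Put $s_0=0$, and call
\[
J_i=\{s \mid s\ge w_t \text{ and } s_{i-1}<s\le s_i\}
\]
the \emph{range} of record $i$. After each arrival $p_t$ we have $w_t\le s_1$ and $s_m=t$, and for every $i$:
\begin{enumerate}
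\item[(i)] $A_i$ is a $1$-certificate for $P[s_i,t]$;
\item[(ii)] $B_i$ is a $2$-certificate for $P[s,t]$, for every $s\in J_i$.
\end{enumerate}
This is Lemma~\ref{lem:invariant}. Its one substantial step is line~\ref{line:merge}, where the range of record $v$ grows to $\{s_u+1,\dots,s_v\}$. Suppose that $L_u=L_v$ is not full. Then every $x\in P[s_u,t]$ is close to some $a\in A_u$ by (i), and the sweep ensures that $a$ is close to a point of $L_u$. Thus
\begin{equation}\label{eq:two-hops}
\dist(x,L_v)\le\dist(x,a)+\dist(a,L_u)\le2\tau .
\end{equation}
The point $a$ may expire before $x$ does. This is harmless, because $a$ is used only in the triangle inequality, while $L_v$ lies in $P[s_v,t]$.

Since $w_t\in J_1$, property (ii) shows that $B_1$ is a $2$-certificate for the window. By Lemma~\ref{lem:phase-two}, Phase II returns a $4(1+\eps)$-approximation. Finally, $A_i,B_i\subseteq P[s_i,t]$ and $s_i\ge w_t$, so every stored point is active.
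\end{proof}

The bound \eqref{eq:pool} does not depend on removing expired records. As a result, the window length need not be known in advance.

\begin{corollary}\label{cor:suffix}
With memory $O(\frac{k^2\log\Delta}{\eps})$ one can deterministically report, at any time $t$ and for any $s\le t$ named at query time, a $(4+\eps)$-approximate solution for $P[s,t]$.
\end{corollary}

\begin{proof}
Run Algorithm~\ref{alg:window} with $N=\infty$. Then the ranges partition $\{1,\dots,t\}$. For each threshold, pass to Phase II the set $B_i$ with $s\in J_i$.
\end{proof}

\section{Expiration Setting}\label{sec:expiration}

In this section every point has its own deadline, and the algorithms may hold expired points, although they never report them. The new obstacle is that a point can arrive with a deadline inside a gap that has already been merged. Some queries served by that gap must then take the point into account and others must not, and we cannot go back to start a run that tells them apart.

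Both of our algorithms overcome this in the same way. A short-lived point that is close to a stored longer-lived point can be ignored. If it is not close to any of a separated set of longer-lived points, it enlarges that set. The second case can be nested at most $k+1$ times. The proofs of the invariants are in Appendix~\ref{app:expiration}.

\paragraph{Polynomial memory.}
Algorithm~\ref{alg:six} keeps a separated list of \emph{anchors} $y_1,\dots,y_\ell$ and a \emph{floor} $F$. They define boundaries
\[
D_0=\infty,\qquad D_j=\delta(y_j)\quad(1\le j\le\ell),\qquad D_{\ell+1}=F,
\]
which are non-increasing. Level $j\in\{1,\dots,\ell+1\}$ handles the arriving points with deadline in $(D_j,D_{j-1}]$. Points with deadline at most $F$ are ignored, because we hold a full set $K$ that stays active through time $F$.

Level $j$ has an open bucket $A_j$ of \emph{attractors}. Each attractor $a$ has a \emph{representative} $\mathrm{rep}(a)$, the longest-lived point assigned to it. When the bucket and the preceding anchors together form a full set, the level \emph{overflows}. Its representatives are then frozen into a set $R_j$, the longest-lived of them becomes the anchor $y_j$, and all deeper levels are erased.

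\begin{algorithm}[t]
\caption{Expiration Algorithm Phase I}\label{alg:six}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Threshold $\tau$
\STATE $\ell\gets0$, $F\gets0$, $K\gets\emptyset$, $A_1\gets\emptyset$
\FOR{every arriving point $x$ with $\delta(x)>F$}
  \STATE Let $j$ be the level with $D_j<\delta(x)\le D_{j-1}$
  \IF{$x$ is close to one of $y_1,\dots,y_{j-1}$}
    \STATE Discard $x$
  \ELSIF{$x$ is close to some $a\in A_j$}
    \STATE Assign $x$ to one such $a$; if $\delta(x)>\delta(\mathrm{rep}(a))$, set $\mathrm{rep}(a)\gets x$
  \ELSE
    \STATE $A_j\gets A_j+x$, assign $x$ to itself, $\mathrm{rep}(x)\gets x$
    \IF{$|A_j|+j-1=k+1$}
      \STATE $K\gets A_j\cup\{y_1,\dots,y_{j-1}\}$, $F\gets\min_{z\in K}\delta(z)$
      \STATE $R_j\gets\{\mathrm{rep}(a)\mid a\in A_j\}$, $y_j\gets$ a point of $R_j$ with largest deadline
      \STATE Erase $A_i$, $R_i$, $y_i$ for all $i>j$; $\ell\gets j$, $A_j\gets\emptyset$, $A_{j+1}\gets\emptyset$
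    \ENDIF
  \ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:six}
In the expiration setting there is a deterministic $(6+\eps)$-approximation for $k$-center with memory $O(\frac{k^2\log\Delta}{\eps})$.
\end{theorem}

\begin{proof}
We run Algorithm~\ref{alg:six} for every threshold. By Lemma~\ref{lem:levels} there are at most $k+2$ levels with $O(k)$ points each, which gives the memory bound.

Let $R$ consist of the sets $R_1,\dots,R_\ell$ and the representatives of the open buckets. The same lemma shows that
\begin{equation}\label{eq:witness}
\text{every arrived $x$ with $\delta(x)>F$ has some $z\in R$ with $\dist(x,z)\le2\tau$ and $\delta(z)\ge\delta(x)$.}
\end{equation}
Consider a query at time $t$. If $t\le F$, then $K$ is a full separated set of active points, and hence a certificate. Otherwise we offer all active points of $R$ to an empty set and obtain a $1$-certificate $C$ for them. Every active point has deadline at least $t>F$, so by \eqref{eq:witness} it is within $2\tau$ of an active point of $R$. Thus $C$ is a $3$-certificate for the active set, and Lemma~\ref{lem:phase-two} gives the ratio $6(1+\eps)$.
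\end{proof}

\paragraph{Optimal ratio.}
To reach ratio $4$ we return to the pool of Section~\ref{sec:window} and replace each standby solution by a pool of its own. For an integer $\theta\ge1$, let $P^\theta$ be the set of points that have arrived so far and have deadline at least $\theta$. The active set at time $t$ is $P^t$.

The data structure is a tree. A node is created with an interval $(a,b]$ of integers and a separated set $B$, its \emph{base}. Neither changes afterwards. The root is created before the first arrival, with $a=0$, $b=\infty$ and $B=\emptyset$. A node with a full base does nothing.

Any other node keeps breakpoints $a=h_0<h_1<\dots<h_m\le b$, where initially $m=0$. Its $i$-th record consists of a separated set $A_i$ and a child with interval $(h_{i-1},h_i]$. A point $x$ that arrives after the creation of the node is \emph{relevant} to it if $\delta(x)>a$ and $x$ is close to no point of $B$. When $x$ arrives, the node passes it to all its existing children. If $x$ is relevant, the node then performs three steps.
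\begin{enumerate}
\item Offer $x$ to every $A_i$ with $h_{i-1}<\delta(x)$.
\item If $\min\{\delta(x),b\}>h_m$, append a record with $h_{m+1}=\min\{\delta(x),b\}$, with $A_{m+1}=B+x$, and with a new child whose base is $B+x$.
\item Run \Sweep{} on the sets $A_i$. For every stretch $[u,v]$ with $v\ge u+2$, replace the records $u,\dots,v-1$ and their subtrees by a single record. It keeps the set $A_u$ and has a new child with interval $(h_{u-1},h_{v-1}]$ and base $L_v$.
\end{enumerate}

\begin{theorem}\label{thm:four}
In the expiration setting there is a deterministic $(4+\eps)$-approximation for $k$-center with memory $k^{O(k)}\cdot\frac{\log\Delta}{\eps}$.
\end{theorem}

\begin{proof}
We keep one tree for every threshold. Step 3 leaves at most two records per stretch, so by Lemma~\ref{lem:pool} a node has at most $2k+2$ children after each arrival. By Lemma~\ref{lem:tree}, the base of a child is strictly larger than the base of its parent, so the depth is at most $k+1$. Each node holds $O(k^2)$ points, and the memory bound follows.

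At a query at time $t$, we start from the root and move to the child whose interval contains $t$, as long as there is one. By Lemma~\ref{lem:tree}, the base of the node where we stop is a $2$-certificate for $P^t$. Lemma~\ref{lem:phase-two} gives the ratio $4(1+\eps)$.
\end{proof}

\section{Ratios Below Four}\label{sec:lower}

We now show that the ratio in Theorems~\ref{thm:window} and~\ref{thm:four} cannot be improved, and we determine the dependence on $N$ below it. The hard instance hides the oldest active point together with all of its neighbors.

\begin{theorem}\label{thm:lower}
Let $k\ge2$ and $\alpha<4$. Suppose that a randomized sliding window algorithm reports an $\alpha$-approximate solution with probability at least $1/2$, at each fixed time of each fixed stream with $\dmin=1$ and $\dmax=4$. Then its memory is at least $\sqrt N/10$.
\end{theorem}

\begin{proof}
Suppose that the memory is $M<\sqrt N/10$. Let $q=7M$ and $n=2q^2$, so that $n<N$.

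The first $n$ points form $q$ blocks. Each block consists of $q$ \emph{plain} points followed by $q$ \emph{hubs}. All later points of the stream are at one further location $c$. In the reference metric $\dist_0$, a plain point and a hub of the same block are at distance $1$, and $c$ is at distance $1$ from all the first $n$ points. All other pairs of distinct locations are at distance $2$. This is a metric because its nonzero values are $1$ and $2$.

Choose a block $j$, a plain point $x$ of block $j$ and a hub $h$ of block $j$, uniformly at random. Assign to every location a layer:
\[
\lambda(y)=\begin{cases}
0&\text{if }y=x,\\
1&\text{if }y=h,\\
2&\text{if $y$ is in an earlier block or is another plain point of block $j$},\\
3&\text{if $y$ is another hub of block $j$},\\
4&\text{if $y$ is in a later block or }y=c.
\end{cases}
\]
The actual distance is
\[
\dist(y,y')=\max\{\dist_0(y,y'),\,|\lambda(y)-\lambda(y')|\}.
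\]
It is a metric, being the maximum of a metric and a pseudometric. Among the first $n$ points, pairs whose layers differ by $2$ already have reference distance $2$. So among these points $\dist$ differs from $\dist_0$ only on pairs of $x$ with a point of layer $3$ or $4$, and on pairs of $h$ with a point of layer $4$.

We query the algorithm at the time when $x$ is the oldest point of a window of length $N$. As $n<N$, this window contains a point at $c$. The hub $h$ is at distance $1$ from all plain points of block $j$, and $c$ is within distance $1$ of all points of layers $3$ and $4$. Hence $\OPT\le1$. On the other hand, every active point outside block $j$ is at distance $4$ from $x$. A solution without a point of block $j$ thus has cost at least $4$.

Fix the random bits of the algorithm and run it on the first $n$ points with the reference metric. This run does not depend on $(j,x,h)$. Each of the following events therefore has probability at most $M/q$:
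\begin{itemize}
\item $x$ is held just before the first hub of block $j$ arrives;
\item $h$ is held after the last hub of block $j$ has been processed;
\item some point of block $j$ is held after $p_n$ has been processed.
\end{itemize}
Suppose that none of them occurs. Then the reference run never has access to both points of a pair on which $\dist$ and $\dist_0$ differ. By induction on time, the actual run is identical to it on the first $n$ points. The actual run has therefore dropped all of block $j$ by time $n$, and its answer is not an $\alpha$-approximation.

This happens with probability at least $1-3M/q=4/7$. Averaging over the random bits, there is a fixed choice of $(j,x,h)$ on which the algorithm fails with probability at least $4/7$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:sqrt}
Over sliding windows there is a deterministic $(2+\eps)$-approximation for $k$-center with memory $O(\frac{k\sqrt N\log\Delta}{\eps})$.
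\end{theorem}

\begin{proof}
By Lemma~\ref{lem:phase-two}, it suffices to maintain a $1$-certificate with $O(k\sqrt N)$ points. Let $b=\lceil k\sqrt N\rceil$. If $N\le b$, we store the window and compute a certificate at query time. Otherwise $k<\sqrt N$. We cut the stream into blocks of $b$ points and buffer the current block.

When a block ends at time $t_0$, we offer its points to an empty set, from the youngest to the oldest. Let $C_s$ be the set after $p_s$ has been offered. By extension, it is a $1$-certificate for $P[s,t_0]$. These sets are nested and nonempty, so at most $k+1$ of them are distinct, and each belongs to an interval of values of $s$. We keep one copy of each with its interval and empty the buffer. Every later point is offered to every copy, until the block has left the window. By extension, the copy for $s$ is a $1$-certificate for $P[s,t]$ at each such time $t$.

Before the first block ends, the window is in the buffer. Afterwards $w_t$ lies in a completed block, and we use the copy for $s=w_t$. At most $N/b+2$ blocks meet the window, so we hold at most $b+(N/b+2)(k+1)^2=O(k\sqrt N)$ points.
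\end{proof}

\section{Conclusion and Future Work}

We showed that $4$ is the optimal approximation ratio for $k$-center over sliding windows with memory independent of the window length, and that the memory jumps to about $\sqrt N$ below this ratio. For fixed $k$, the same ratio is achievable under arbitrary deadlines. The questions we leave open concern the dependence on $k$. We do not know whether $4+\eps$ is possible over sliding windows with memory nearly linear in $k$, or in the expiration setting with memory polynomial in $k$. It would also be interesting to extend the pool argument to outliers and to matroid constraints on the centers.

\appendix

\section{Proofs Omitted in Sections~\ref{sec:prelim} and~\ref{sec:window}}\label{app:window}

\begin{lemma}\label{lem:phase-two}
Given a $\rho$-certificate for the active set for every $\tau\in T$, Phase II returns a solution of cost at most $2\rho(1+\eps)\OPT$.
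\end{lemma}

\begin{proof}
The largest threshold is at least $\dmax$. For it all points are close, so its certificate is not full, and Phase II is well defined. Let $\tau$ be the threshold it selects. The returned set consists of at most $k$ active points and has cost at most $\rho\tau$. If $\tau=0$, we are done.

Otherwise the preceding threshold $\tau'$ has a full certificate. It consists of $k+1$ active points at pairwise distances greater than $\tau'$. These distances are at least $\tau/(1+\eps)$: either $\tau'=\tau/(1+\eps)$, or $\tau'=0$ and $\tau=\dmin$. For any $k$ centers in the metric space, two of these points have the same nearest center. By the triangle inequality, $2\OPT\ge\tau/(1+\eps)$.
\end{proof}

\begin{lemma}\label{lem:pool}
Let $X_1\supseteq\dots\supseteq X_m$, and let $A_i\subseteq X_i$ be nonempty separated sets. The sets $L_i$ returned by \Sweep{} have the following properties.
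\begin{enumerate}
\item[(a)] $L_i$ is a separated subset of $X_i$. A set that is contained in every $A_i$ is contained in every $L_i$.
\item[(b)] If $L_i$ is not full, then $A_i$ is not full and every point of $A_i$ is close to a point of $L_i$.
\item[(c)] For $i<m$, either $L_i=L_{i+1}$ or $|L_i|>|L_{i+1}|$. There are at most $k+1$ stretches.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (a) follows by downward induction on $i$. Indeed, $L_i$ is $L_{i+1}$, or $A_i$, or the result of offering points of $A_i$ to $L_{i+1}$, and $X_{i+1}\subseteq X_i$.

Property (b) is immediate for $i=m$. If $i<m$ and $L_i$ is not full, then $L_i$ was computed in the last branch of Algorithm~\ref{alg:sweep}. So $A_i$ is not full, and each of its points was offered to a set that was not full. It was therefore either added or close to a point that was already present.

For (c), the first branch gives $L_i=L_{i+1}$. The second replaces a set that is not full by a full one, and the third only adds points. Different stretches thus have sets of different sizes. These sizes lie between $|A_m|\ge1$ and $k+1$.
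\end{proof}

\begin{lemma}\label{lem:invariant}
After Algorithm~\ref{alg:window} has processed $p_t$, we have $w_t\le s_1$ and $s_m=t$, and properties (i) and (ii) in the proof of Theorem~\ref{thm:window} hold.
\end{lemma}

\begin{proof}
We use induction on $t$, starting from the empty pool. Line~\ref{line:expire} removes a prefix of the pool. The first remaining record now has range $\{w_t,\dots,s_1\}$. This is contained in its former range, because $w_t\ge w_{t-1}$ and its former predecessor, if any, started before $w_t$. The other ranges do not change. By extension, line~\ref{line:offer} turns the certificates for time $t-1$ into certificates for time $t$.

The record appended in line~\ref{line:append} has range $\{t\}$. Indeed, either its predecessor has start time $t-1$, or the pool was empty, in which case $w_t=t$. The set $\{p_t\}$ is a $1$-certificate for $P[t,t]$, so (i) and (ii) hold for the new record.

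Now suppose that a sweep takes place, and apply Lemma~\ref{lem:pool} with $X_i=P[s_i,t]$. By (a), each $L_i$ is a separated subset of $P[s_i,t]$. If it is not full, then (b) and (i) show, as in \eqref{eq:two-hops}, that every point of $P[s_i,t]$ is within $2\tau$ of $L_i$. So $L_i$ is a $2$-certificate for $P[s_i,t]$.

The first and the last record of every stretch are kept. In particular, the first and the last record of the pool are kept, and no remaining $A_i$ changes. The only ranges that change are those of the records $v$ in line~\ref{line:merge}, which become $\{s_u+1,\dots,s_v\}$. For $s$ in this range,
\[
L_u=L_v\subseteq P[s_v,t]\subseteq P[s,t]\subseteq P[s_u,t].
\]
By restriction, the new set $B_v=L_u$ is a $2$-certificate for $P[s,t]$.
\end{proof}

\section{Proofs Omitted in Section~\ref{sec:expiration}}\label{app:expiration}

\begin{lemma}\label{lem:levels}
After every arrival, Algorithm~\ref{alg:six} satisfies the following.
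\begin{enumerate}
\item[(a)] The anchors are separated, $D_0\ge D_1\ge\dots\ge D_{\ell+1}$, and for $j\le\ell$ the anchor $y_j$ has the largest deadline in $R_j$. If $\ell=k+1$, then $D_{k+1}=F$.
\item[(b)] Every point assigned to an attractor of the current bucket $A_j$ has its deadline in $(D_j,D_{j-1}]$ and is close to none of $y_1,\dots,y_{j-1}$. For $j\le k+1$ we have $|A_j|+j-1\le k$.
\item[(c)] If $F>0$, then $K$ is a full separated set whose deadlines are all at least $F$.
\item[(d)] Statement \eqref{eq:witness} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
All claims hold initially. By (a), level $k+2$, if it exists, has an empty interval and receives no point. Consider the arrival of $x$. If $\delta(x)\le F$, there is nothing to show. Otherwise let $j\le k+1$ be its level.

We first treat the steps before a possible overflow. They change neither the anchors, nor $F$, nor $K$. They preserve (b), except that the size bound may be exceeded by one, which triggers the overflow. For (d), we call the point $z$ in \eqref{eq:witness} a \emph{witness}. If $x$ is close to an anchor $y_i$ with $i<j$, then $y_i\in R_i$ is a witness, because $\delta(y_i)=D_i\ge D_{j-1}\ge\delta(x)$. If $x$ is assigned to an attractor $a$, then for as long as the bucket is open we use the current $\mathrm{rep}(a)$ as its witness. This is valid because $x$ and $\mathrm{rep}(a)$ are both close to $a$, and $\mathrm{rep}(a)$ has the largest deadline among the points assigned to $a$.

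Now suppose that level $j$ overflows, and write $D_j^{\mathrm{old}}$ for the boundary before the overflow. No two attractors of $A_j$ are close, and by (b) none is close to $y_1,\dots,y_{j-1}$. So the new set $K$ is separated and full, which gives (c). By (a) and (b), the new floor is the smallest deadline in $A_j$, and hence
\[
F>D_j^{\mathrm{old}} .
\]
The new anchor $y_j$ was assigned to this bucket. It is therefore close to no preceding anchor, and $F\le\delta(y_j)\le D_{j-1}$. If $j=k+1$, the bucket contained only $x$, so $D_{k+1}=\delta(x)=F$. This proves (a). The levels before $j$ keep their boundaries and their preceding anchors, and the buckets of levels $j$ and $j+1$ are empty. This proves (b).

It remains to check (d). The representatives of the overflowing bucket stay in $R$, as the new $R_j$. The points that leave $R$ are those of the old sets $R_i$ with $i\ge j$ and the representatives of the open buckets $A_i$ with $i>j$. By (a) and (b), all of them have deadline at most $D_j^{\mathrm{old}}$. A point whose witness leaves $R$ thus has deadline at most $D_j^{\mathrm{old}}<F$, and it no longer needs a witness. The floor has only increased, so no other point needs a new witness.
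\end{proof}

\begin{lemma}\label{lem:tree}
In the tree of Section~\ref{sec:expiration}, the base of every child is strictly larger than the base of its parent. Moreover, suppose that $\theta$ lies in the interval of a node and in the interval of none of its children. Then the base of the node is a $2$-certificate for the current set $P^\theta$.
\end{lemma}

\begin{proof}
Call a node \emph{valid} if, at its creation, its base is a $2$-certificate for $P^\theta$ for every $\theta$ in its interval. The root is valid, since no point has arrived when it is created. We show that a valid node satisfies the second claim at all times, and that it creates only valid children with larger bases. The lemma then follows by induction on the depth.

If the base is full, the node has no children. Its base remains a certificate because the sets $P^\theta$ only grow.

So consider a valid node with interval $(a,b]$ and a base $B$ that is not full. For $\theta\in(a,b]$, let $Q^\theta$ be the set of points of $P^\theta$ that are relevant to the node. Then $B\subseteq P^\theta$ and
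\begin{equation}\label{eq:base}
\dist(x,B)\le2\tau\qquad\text{for all }x\in P^\theta\setminus Q^\theta .
\end{equation}
For points that arrived up to the creation of the node, this is validity. A later point of $P^\theta$ that is not relevant is close to $B$. We maintain two invariants:
\begin{enumerate}
\item[(i)] $Q^\theta=\emptyset$ for all $\theta\in(h_m,b]$;
\item[(ii)] $A_i$ strictly contains $B$ and is a $1$-certificate for $B\cup Q^{h_{i-1}+1}$.
\end{enumerate}
Invariant (i) and \eqref{eq:base} give the second claim of the lemma.

Both invariants hold at creation, and only relevant points affect them. Let $x$ be relevant. Step 1 restores (ii) for the existing records, by extension. Step 2 restores (i). If it appends a record, then $Q^\theta=\{x\}$ for every $\theta$ in the new interval, by (i) before the arrival. So $B+x$ satisfies (ii), and by \eqref{eq:base} it is a $2$-certificate for each such $P^\theta$. The new child is therefore valid, and its base is larger than $B$.

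For step 3, apply Lemma~\ref{lem:pool} with $X_i=P^{h_{i-1}+1}$. Every $L_i$ is a separated subset of $X_i$ that contains $B$, and $|L_i|\ge|A_m|>|B|$. Suppose that $L_i$ is not full. By (ii) and Lemma~\ref{lem:pool}(b), every point of $Q^{h_{i-1}+1}$ is close to a point of $A_i$, which in turn is close to a point of $L_i$. By \eqref{eq:base}, every other point of $X_i$ is within $2\tau$ of $B\subseteq L_i$. Hence $L_i$ is a $2$-certificate for $X_i$.

For a stretch $[u,v]$ and $\theta\in(h_{u-1},h_{v-1}]$ we have
\[
L_u=L_v\subseteq X_v\subseteq P^\theta\subseteq X_u .
\]
By restriction, $L_v$ is a $2$-certificate for $P^\theta$, so the new child is valid. Finally, the largest breakpoint does not change, and every remaining set $A_i$ keeps the lower breakpoint of its record. Thus (i) and (ii) are preserved.
\end{proof}

\end{document}
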